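\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{lemap}{Lemma}[subsection]

\def\R{\mathbb{R}}
\def\PD{\mathbb{S}^n_{++}}
\def\E{\mathsf{E}}
\def\Tr{\mathsf{Tr}}
\def\Var{\mathsf{Var}}
\def\T{\mathsf{T}}
\def\dd{\,\mathrm{d}}
\def\mA{\mathbf{A}}
\def\mB{\mathbf{B}}
\def\mC{\mathbf{C}}
\def\mG{\mathbf{G}}
\def\mH{\mathbf{H}}
\def\mI{\mathbf{I}}
\def\mJ{\mathbf{J}}
\def\mK{\mathbf{K}}
\def\mM{\mathbf{M}}
\def\mR{\mathbf{R}}
\def\mU{\mathbf{U}}
\def\mV{\mathbf{V}}
\def\Gam{\boldsymbol{\Gamma}}
\def\Ph{\boldsymbol{\Phi}}

\begin{document}

\title{Concavity of entropy power with respect to the noise covariance in linear vector Gaussian channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The range of validity of the multivariate version of Costa's entropy power inequality is determined for the $n$-dimensional Gaussian channel $Y=X+Z$ with arbitrary signaling. The concavity of the entropy power $N(Y)$ in the noise covariance, which Payar\'o and Palomar suggested on numerical grounds, is disproved for every $n\ge2$. Concavity along a segment is shown to hold for all inputs exactly when the endpoints are ordered. When the noise variances are fixed, every smooth function of the $n(n-1)/2$ noise correlations is approximated, up to scale and offset, by the output entropy power of a finite constellation. This dimension is optimal, because the Hessian always has at least $n$ negative eigenvalues. In place of the false statement, $N(Y)^{8/9}N(Z)^{1/9}$ is proved to be concave in the full noise covariance, for every input and in every dimension. The signal parametrizations in which the entropy power is concave are also characterized.
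\end{abstract}

\section{Introduction and motivation}

Concavity of the output entropy of a Gaussian channel is useful in two ways. With respect to the transmitter parameters, it certifies that a locally optimal design is globally optimal. With respect to the noise, it compares the entropies seen by different receivers, as needed in converse proofs. In a vector channel both kinds of parameters are matrices. The purpose of this work is to find out how much of the scalar theory survives in that setting.

The scalar result is due to Costa \cite{costa}: if $Z$ is Gaussian and independent of $X$, the entropy powers $N(X+\sqrt t Z)$ and $N(\sqrt tX+Z)$ are concave in $t$. Shorter proofs were given in \cite{dembo,villani,rioul}. Payar\'o and Palomar computed the Hessian of the entropy with respect to matrix parameters and extended the second statement. They showed that the entropy power is concave in the squared singular values of a precoder that diagonalizes the channel \cite[Theorem 7]{pp}. Concavity in the full signal-to-noise ratio (SNR) matrix was later obtained for the mutual information \cite{lamarca,rpd} and for the entropy power \cite{pgp}.

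Less is known about the first statement. At the end of \cite[Section V]{pp}, numerical evidence is reported for the concavity of $N(X+Z)$ in the covariance $\mR$ of $Z$, and the proof is left open. We refer to this as the \emph{noise covariance conjecture}. The vector inequality of Liu, Liu, Poor, and Shamai \cite{llps}, in the form corrected by Courtade, Han, and Wu \cite{chw}, compares covariances that are ordered as positive semidefinite matrices, so it does not decide the conjecture. Neither do the recent counterexamples in \cite{gs,zou}, which concern higher derivatives in a scalar noise power.

In this paper we settle the conjecture and describe what holds in its place.
\begin{enumerate}
\item The conjecture is false in every dimension $n\ge2$. The entropy power is concave between $\mR_0$ and $\mR_1$ for all inputs if and only if $\mR_1-\mR_0$ is semidefinite. On every other segment, even quasi-concavity fails (Theorem \ref{thm:range}).
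\item With the noise variances fixed, the entropy and the entropy power can have any shape as functions of the noise correlations (Theorem \ref{thm:shape}). No affine family of covariances of higher dimension has this property, because $e^{2h(Y)}$ is superharmonic on certain planes (Theorem \ref{thm:super}).
\item For every input, $N(X+Z)^{8/9}N(Z)^{1/9}$ is concave on the whole cone of noise covariances (Theorem \ref{thm:epi}). The Hessian of the entropy also obeys a variance bound whose constant is optimal in every indefinite direction (Theorem \ref{thm:var}).
\end{enumerate}
For the signal parameters, we add to \cite{pp,pgp} the optimal exponent on each segment and a converse. The converse shows that the diagonalization hypothesis in \cite[Theorem 7]{pp} is necessary for every channel.

Section \ref{sec:model} gives the model and the known differential relations. Section \ref{sec:signal} treats the signal parameters. The positive results for the noise covariance are in Section \ref{sec:noise} and the negative ones in Section \ref{sec:neg}. Section \ref{sec:complex} deals with complex channels. Regularity and approximation lemmas are proved in the appendices.

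\emph{Notation:} Matrices are in boldface, $\PD$ is the cone of $n\times n$ positive definite matrices, and $e_i$ is the $i$-th coordinate vector. The superscripts $\T$ and $\dagger$ denote transpose and conjugate transpose, and $\mathrm{j}=\sqrt{-1}$. A symmetric matrix $\mA$ is semidefinite if $\mA\ge0$ or $\mA\le0$, and indefinite otherwise. We write $\iota(\mA)$ for the larger of its number of positive eigenvalues and its number of negative eigenvalues, and $\partial_\mA$ for the derivative in the direction $\mA$. Given $\mR_0$ and $\mR_1$, we put $\mR_t=(1-t)\mR_0+t\mR_1$, and likewise for other matrices. Periodic functions have period $2\pi$ in each variable, and $\langle\cdot\rangle$ is the average over $[0,2\pi]^n$. Logarithms are natural.

\section{Signal model}\label{sec:model}

We consider the channel
\begin{equation}
Y=\mG S+Z=X+Z,
\end{equation}
where $\mG\in\R^{n\times m}$ and the noise $Z\sim\mathcal N(0,\mR)$, $\mR\in\PD$, is independent of $S$. An \emph{input} is any random vector with finite second moment. A \emph{constellation} is an input that is uniformly distributed on a finite set.

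\subsection{Entropy, entropy power, and mutual information}

For a fixed input $X\in\R^n$ we write
\begin{equation}
h_X(\mR)=h(Y),\qquad N_X(\mR)=N(Y)=\frac1{2\pi e}\exp\Big(\frac2n h(Y)\Big).
\end{equation}
In particular, $N(Z)=(\det\mR)^{1/n}$. For every invertible $\mB$,
\begin{equation}\label{eq:congr}
h_{\mB^\T X}(\mB^\T\mR\mB)=h_X(\mR)+\log|\det\mB|.
\end{equation}
Concavity statements that range over all inputs are therefore invariant under congruence.

The mutual information $I(S;Y)=h(Y)-h(Z)$ depends on the channel only through the SNR matrix $\mK=\mG^\T\mR^{-1}\mG$, because $\mG^\T\mR^{-1}Y$ is a sufficient statistic. We denote it by $I_S(\mK)$. The SNR matrices of conditionally independent observations add, so
\begin{equation}\label{eq:mono}
I_S(\mK)\le I_S(\mK+\mK')\le I_S(\mK)+I_S(\mK'),\qquad \mK,\mK'\ge0.
\end{equation}

\subsection{Fisher information and conditional covariance}

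Let $p$ be the density of $Y$, and define the random quantities
\begin{equation}
\rho=-\nabla\log p(Y)=\mR^{-1}\E\{Z|Y\},\qquad \Gam=-\nabla^2\log p(Y),\qquad \Ph=\mathsf{Cov}(S|Y).
\end{equation}
All moments of $\rho$ and $\Gam$ are finite by Lemma \ref{lem:reg}. The Fisher information matrix is $\mJ=\E\{\rho\rho^\T\}=\E\{\Gam\}$. It is positive definite, since a density cannot be constant along a direction. The matrix $\Ph$ is positive semidefinite, but $\Gam$ need not be.

\subsection{Prior known relations}

For symmetric $\mA$, the results of \cite{pv} and \cite[Theorem 4]{pp} read
\begin{equation}\label{eq:noise}
\partial_\mA h_X(\mR)=\tfrac12\Tr(\mJ\mA),\qquad
\partial_\mA^2h_X(\mR)=-\tfrac12\E\{\Tr(\Gam\mA\Gam\mA)\}.
\end{equation}
Their counterparts for $\mK>0$ are \cite{lamarca,rpd}
\begin{equation}\label{eq:snr}
\partial_\mA I_S(\mK)=\tfrac12\E\{\Tr(\Ph\mA)\},\qquad
\partial_\mA^2I_S(\mK)=-\tfrac12\E\{\Tr(\Ph\mA\Ph\mA)\}.
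\end{equation}
We will repeatedly use that, for $c>0$, the function $e^{cf}$ is concave on an interval if and only if $f''+c(f')^2\le0$ there.

\section{Concavity in the signal parameters}\label{sec:signal}

The following lemma refines the trace inequality used in \cite{villani}.

\begin{lem}\label{lem:trace}
Let $\mM$ and $\mA\ne0$ be symmetric. If $\mM\ge0$, or if $\mA$ is semidefinite, then
\[
\Tr(\mM\mA\mM\mA)\ge(\Tr(\mM\mA))^2/\iota(\mA).
\]
\end{lem}
\begin{IEEEproof}
If $\mM\ge0$, the matrix $\mM^{1/2}\mA\mM^{1/2}$ has at most $\iota(\mA)$ eigenvalues of each sign. The modulus of its trace is at most the modulus of the sum of the eigenvalues of one sign, and we apply the Cauchy--Schwarz inequality to that sum. If $\mA$ is semidefinite, write $\mA=\pm\mB\mB^\T$, where $\mB$ has $\iota(\mA)$ columns, and apply the same inequality to the eigenvalues of $\mB^\T\mM\mB$.
\end{IEEEproof}

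\begin{thm}[Optimal exponent in the SNR matrix]\label{thm:snr}
Let $\mK_0\ne\mK_1$ be positive semidefinite and let $r>0$. The function $t\mapsto\exp(2I_S(\mK_t)/r)$ is concave on $[0,1]$ for every input if and only if $r\ge\iota(\mK_1-\mK_0)$.
\end{thm}
\begin{IEEEproof}
Put $\mA=\mK_1-\mK_0$ and $k=\iota(\mA)$. By \eqref{eq:snr}, Lemma \ref{lem:trace}, and Jensen's inequality, $f(t)=I_S(\mK_t+\epsilon\mI)$ satisfies $f''+(2/k)(f')^2\le0$. Sufficiency follows by letting $\epsilon\downarrow0$, since \eqref{eq:mono} gives
\[
0\le f(t)-I_S(\mK_t)\le I_S(\epsilon\mI)\le\tfrac\epsilon2\E\{\|S\|^2\}.
\]

For necessity, choose $\mB\in\R^{m\times k}$ with $\mB^\T\mA\mB=\pm\mI_k$ and take $S\sim\mathcal N(0,\epsilon\mB\mB^\T)$. The function $f(t)=I_S(\mK_t)=\frac12\log\det(\mI_k+\epsilon\mB^\T\mK_t\mB)$ satisfies
\[
f''+\frac2r(f')^2=\frac{k\epsilon^2}2\Big(\frac kr-1\Big)+O(\epsilon^3),
\]
which is positive for $r<k$ and small $\epsilon$.
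\end{IEEEproof}

\begin{cor}[Concave parametrizations]\label{cor:param}
Fix $\mR$ and let $\mG$ depend on a parameter $\lambda$ in a convex set. Then $N(Y)$ is concave in $\lambda$ for every input if and only if $v^\T\mK(\lambda)v$ is concave for every $v\in\R^m$.

In particular, let $\mG=\mH\mU\,\mathbf{Diag}(\sqrt\lambda)\mV^\T$, where $\mU$ and $\mV$ have orthonormal columns and $\lambda$ ranges over the nonnegative vectors. Concavity then holds for every input if and only if $\mM=\mU^\T\mH^\T\mR^{-1}\mH\mU$ is diagonal.
\end{cor}
\begin{IEEEproof}
We have $N(Y)=N(Z)\exp(2I_S(\mK)/n)$. Each $\mK(\lambda)$ is positive semidefinite of rank at most $n$, so $\iota(\mK(\lambda)-\mK(\lambda'))\le n$. Sufficiency now follows from the monotonicity in \eqref{eq:mono} and Theorem \ref{thm:snr}. Conversely, for $S\sim\mathcal N(0,\epsilon vv^\T)$ the functions $(n/\epsilon)(N(Y)/N(Z)-1)$ tend to $v^\T\mK(\lambda)v$ as $\epsilon\downarrow0$, and limits preserve concavity.

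In the particular case, $v^\T\mK v=\sum_{i,j}\mM_{ij}x_ix_j\sqrt{\lambda_i\lambda_j}$, where $x=\mV^\T v$ is arbitrary. This is linear if $\mM$ is diagonal. If $\mM_{ij}\ne0$ for some $i\ne j$, concavity fails for $x$ supported on $\{i,j\}$ with $\mM_{ij}x_ix_j<0$.
\end{IEEEproof}

\section{Multivariate extensions of Costa's inequality in the noise covariance}\label{sec:noise}

\subsection{Ordered covariances and log-concave signaling}

We first record the two cases that the classical argument covers.

\begin{lem}\label{lem:ordered}
The function $t\mapsto N_X(\mR_t)$ is concave on $[0,1]$ if $\mR_1-\mR_0$ is semidefinite, or if $X$ has a log-concave density.
\end{lem}
\begin{IEEEproof}
In the second case $p$ is log-concave by Pr\'ekopa's theorem on convolutions \cite{prekopa}, so $\Gam\ge0$. In both cases \eqref{eq:noise}, Lemma \ref{lem:trace}, and Jensen's inequality give $f''+(2/n)(f')^2\le0$ for $f(t)=h_X(\mR_t)$.
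\end{IEEEproof}

\subsection{An entropy power inequality on the whole cone}

When $\Gam$ and $\mA$ are both indefinite, $\Tr(\Gam\mA\Gam\mA)$ can be negative. A Hermite expansion in the noise shows that a small multiple of $h(Z)$ compensates for this.

\begin{thm}[Multivariate entropy power inequality]\label{thm:epi}
For every $n$ and every input $X$, the function
\begin{equation}\label{eq:epi}
\mR\longmapsto N(X+Z)^{8/9}\,N(Z)^{1/9}
\end{equation}
is concave on $\PD$. In particular, $h(X+Z)+\frac18h(Z)$ is concave in $\mR$.
\end{thm}
\begin{IEEEproof}
Let $f=h(Y)+\frac18h(Z)$, so that \eqref{eq:epi} is a constant multiple of $\exp(16f/(9n))$. We must show that $\partial_\mA^2f+\frac{16}{9n}(\partial_\mA f)^2\le0$. This is the discriminant condition for
\begin{equation}\label{eq:Lambda}
\Lambda(\mu)=-2\partial_\mA^2f-4\mu\,\partial_\mA f+\tfrac98n\mu^2\ge0\qquad\text{for all }\mu\in\R.
\end{equation}
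By \eqref{eq:congr}, we may assume that $\mR=\mI$ and $\mA=\mathbf{Diag}(a)$. Then $\rho=\E\{Z|Y\}$, and $\tau_i=\mJ_{ii}$ satisfies
\[
\tau_i=\E\{\rho_i^2\}=\E\{\rho_iZ_i\}=\E\{\Gam_{ii}\}.
\]

Define $\psi(x,z)=-\log p(x+z)-\|z\|^2/8$. Its derivatives in $z$, evaluated at $(X,Z)$, are
\[
\partial_i\psi=\rho_i-Z_i/4,\qquad \partial_i\partial_j\psi=\Gam_{ij}-\delta_{ij}/4.
\]
These are square integrable, and $\psi(x,\cdot)$ has at most quadratic growth. For almost every $x$ we can therefore expand $\psi(x,\cdot)=\sum_\alpha c_\alpha(x)H_\alpha$ in the orthonormal Hermite polynomials and differentiate the expansion twice in $L^2$, using $\partial_iH_\alpha=\sqrt{\alpha_i}H_{\alpha-e_i}$. For $\alpha\ne0$ put $\omega_\alpha=\E\{c_\alpha(X)^2\}$. With all sums over $\alpha$ restricted to $\alpha\ne0$, Parseval's identity gives
\begin{align}
\sum_\alpha\omega_\alpha\alpha_i&=\E\{(\rho_i-Z_i/4)^2\}=\frac{\tau_i}2+\frac1{16},\label{eq:P1}\\
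\sum_\alpha\omega_\alpha\alpha_i(\alpha_j-\delta_{ij})&=\E\{(\Gam_{ij}-\delta_{ij}/4)^2\}.
\end{align}
Hence $\sum_\alpha\omega_\alpha\alpha_i\alpha_j=\E\{\Gam_{ij}^2\}+\delta_{ij}/8$. From \eqref{eq:noise} and $h(Z)=\frac12\log\det(2\pi e\mR)$ we obtain
\[
\partial_\mA f=\sum_\alpha\omega_\alpha\,a^\T\alpha,\qquad
-2\partial_\mA^2f=\sum_\alpha\omega_\alpha(a^\T\alpha)^2.
\]
Completing the square,
\begin{equation}\label{eq:square}
\Lambda(\mu)=\sum_\alpha\omega_\alpha(a^\T\alpha-2\mu)^2+\mu^2\Big(\frac{9n}8-4\sum_\alpha\omega_\alpha\Big).
\end{equation}

We need three estimates on the weights. Write $w_i=\omega_{e_i}=\E\{(\E\{\rho_i|X\})^2\}$. First, $Z_i$ is orthogonal to all functions of $X$, so Bessel's inequality for $\rho_i$ gives
\begin{equation}\label{eq:bessel}
0\le w_i\le\tau_i-\tau_i^2.
\end{equation}
Second, $\sqrt2\,c_{2e_i}(X)=\E\{\Gam_{ii}|X\}-\frac14$, so $\omega_{2e_i}\ge\frac12(\tau_i-\frac14)^2$. Third, $\sum_i\alpha_i\ge2$ unless $\alpha$ is a coordinate vector, so \eqref{eq:P1} gives
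\[
4\sum_\alpha\omega_\alpha\le2\sum_i\sum_\alpha\omega_\alpha\alpha_i+2\sum_iw_i=\sum_i\Big(\tau_i+\frac18+2w_i\Big).
\]
Keeping only $\alpha=e_i$ and $\alpha=2e_i$ in the first sum of \eqref{eq:square}, we arrive at
\[
\Lambda(\mu)\ge\sum_i\Big[w_i(a_i-2\mu)^2+2\big(\tau_i-\tfrac14\big)^2(a_i-\mu)^2+\mu^2(1-\tau_i-2w_i)\Big].
\]
The $i$-th bracket is affine in $w_i$, so it suffices to check it at the endpoints of \eqref{eq:bessel}. At $w_i=0$ it is nonnegative, because \eqref{eq:bessel} implies $\tau_i\le1$. At $w_i=\tau_i-\tau_i^2$ it equals
\[
(\tau_ia_i-\mu)^2+\tfrac18(a_i-\mu)^2\ge0.
\]
This proves \eqref{eq:Lambda}.
\end{IEEEproof}

\subsection{Superharmonicity and the inertia of the Hessian}

The entropy itself satisfies an inequality on suitable planes of covariances. If the real and imaginary parts of the vector $v$ below are linearly independent, no two points of the corresponding plane are ordered.

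\begin{thm}[Superharmonicity]\label{thm:super}
Let $X$ be any input and let $v\in\mathbb C^n\setminus\{0\}$. For $0<c\le2$, the function
\begin{equation}\label{eq:super}
\zeta\longmapsto\exp\Big(c\,h_X\big(\mR+\mathrm{Re}(\zeta vv^\T)\big)\Big),\qquad\zeta\in\mathbb C,
\end{equation}
is superharmonic wherever the covariance is positive definite. Moreover, for $n\ge2$ the Hessians of $h_X$ and $N_X$ have at least $n$ strictly negative eigenvalues at every point of $\PD$.
\end{thm}
\begin{IEEEproof}
Write $vv^\T=\mA+\mathrm{j}\mB$ with $\mA$ and $\mB$ real and symmetric. The Laplacian in $\zeta$ is $\partial_\mA^2+\partial_\mB^2$. Since
\[
\Tr(\Gam\mA\Gam\mA)+\Tr(\Gam\mB\Gam\mB)=\Tr(\Gam vv^\T\Gam\bar v\bar v^\T)=(v^\dagger\Gam v)^2
\]
and $v^\dagger\Gam v$ is real, \eqref{eq:noise} gives
\begin{equation}\label{eq:lap}
(\partial_\mA^2+\partial_\mB^2)h_X=-\tfrac12\E\{(v^\dagger\Gam v)^2\}\le-\tfrac12(v^\dagger\mJ v)^2<0.
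\end{equation}
Also, $(\partial_\mA h_X)^2+(\partial_\mB h_X)^2=\frac14|v^\T\mJ v|^2\le\frac14(v^\dagger\mJ v)^2$, because $\mJ>0$. Therefore
\begin{equation}\label{eq:lap2}
(\partial_\mA^2+\partial_\mB^2)e^{ch_X}\le\tfrac c4(c-2)(v^\dagger\mJ v)^2e^{ch_X},
\end{equation}
which proves the first claim.

Suppose that one of the two Hessians has at most $n-1$ negative eigenvalues. It is then nonnegative on a subspace of the form
\[
\mathcal V=\{\mM=\mM^\T:\Tr(\mC_i\mM)=0,\ i=1,\dots,n-1\},
\]
with real symmetric $\mC_i$. Any $n-1$ homogeneous equations of positive degree in $n$ complex unknowns have a nonzero solution. Thus some $v\ne0$ satisfies $v^\T\mC_iv=0$ for all $i$, and the corresponding $\mA$ and $\mB$ both lie in $\mathcal V$. This contradicts \eqref{eq:lap} in the case of $h_X$, and \eqref{eq:lap2} with $c=2/n<2$ in the case of $N_X$.
\end{IEEEproof}

\begin{rem}
The dimension count in the last step is the one that bounds the number of negative eigenvalues of partial transposes and of entanglement witnesses. See \cite{rana} and, for the symmetric subspace, \cite{cjmp}.
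\end{rem}

\begin{rem}
If $X$ is spherically symmetric, $N_X$ is a Schur-concave function of the eigenvalues of $\mR$. Indeed, take $\mR$ diagonal with $\mR_{11}=\mR_{22}=s$ and $v=e_1+\mathrm{j}e_2$. The perturbation in \eqref{eq:super} moves these two eigenvalues to $s\pm|\zeta|$, and a radial superharmonic function on a disc is nonincreasing in $|\zeta|$. This consequence of the noise covariance conjecture is therefore true.
\end{rem}

\section{General negative results}\label{sec:neg}

Throughout this section $n\ge2$. Our examples start from a periodic function multiplied by a wide Gaussian density, a device used by Zou, Fan, Gao, and Wang \cite{zou} for a question about the isotropic heat flow.

Call $q$ a \emph{profile} if it is a strictly positive trigonometric polynomial with $\langle q\rangle=1$. Put
\begin{equation}
q_\mR(y)=\E\{q(y+Z)\},\qquad D_q(\mR)=\langle q_\mR\log q_\mR\rangle.
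\end{equation}
Passing from $q$ to $q_\mR$ multiplies the Fourier coefficient of frequency $\xi$ by $\exp(-\frac12\xi^\T\mR\xi)$. By Lemma \ref{lem:periodic}, $-D_q$ is a limit of output entropies, up to additive constants.

The next lemma reduces any indefinite perturbation of $\mR$ to one that leaves the variances unchanged.

\begin{lem}\label{lem:zero}
Every indefinite symmetric matrix is congruent to a matrix with zero diagonal.
\end{lem}
\begin{IEEEproof}
Diagonalize the matrix and rescale its positive entries, which gives a congruent diagonal matrix $\mA$ of trace zero. All vectors $s\in\{\pm1\}^n$ satisfy $s^\T\mA s=0$, and they span $\R^n$. If the columns of $\mB$ are a basis of such vectors, $\mB^\T\mA\mB$ has zero diagonal.
\end{IEEEproof}

\subsection{A sharp bound on the Hessian and a first counterexample}

\begin{thm}[Variance bound for the Hessian]\label{thm:var}
For every input, every $\mR\in\PD$, and every symmetric $\mA$,
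\begin{equation}
\partial_\mA^2h_X(\mR)\le\tfrac1{32}\Var\{\rho^\T\mA\rho\}.
\end{equation}
For each $\mR$ and each indefinite $\mA$, the constant $1/32$ cannot be decreased.
\end{thm}
\begin{IEEEproof}
Define the functions $Q=\nabla p^\T\mA\nabla p/p^2$ and $\Theta=\Tr(\mA\nabla^2p)/p$, which are evaluated at $Y$ inside expectations. We have $\partial_\mA h_X=\frac12\int pQ\dd y$. The heat equation $\partial_\mA p=\frac12p\Theta$ gives $p\,\partial_\mA Q=\nabla p^\T\mA\nabla\Theta$. Differentiating and integrating by parts, as Lemma \ref{lem:reg} permits, we get $\partial_\mA^2h_X=\frac14\E\{\Theta Q\}-\frac12\E\{\Theta^2\}$. Since $\E\{\Theta\}=0$, this can be written as
\begin{equation}\label{eq:varid}
\partial_\mA^2h_X=\frac1{32}\Var\{Q\}-\frac12\E\Big\{\Big(\Theta-\frac{Q-\E\{Q\}}4\Big)^2\Big\},
\end{equation}
which proves the bound.

For optimality, note that $\rho^\T\mA\rho$ is unchanged when $X$, $\mR$, and $\mA$ are transformed as in \eqref{eq:congr}. By Lemma \ref{lem:zero}, we may assume that $\mA$ has zero diagonal and $\mA_{12}\ne0$. For small $\epsilon$ there is a profile $q$ such that, at the given $\mR$,
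\[
q_\mR(y)=1+\epsilon(\cos y_1+\cos y_2)+\tfrac14\epsilon^2\cos y_1\cos y_2.
\]
Take the inputs $X_L$ of Lemma \ref{lem:periodic} and let $L\to\infty$. The expectations in \eqref{eq:varid} become periodic averages with weight $q_\mR$, in which $Q$ and $\Theta$ are computed from $q_\mR$ instead of $p$. For these functions,
\[
Q=2\mA_{12}\epsilon^2\sin y_1\sin y_2+O(\epsilon^3),\qquad \Theta=Q/4+O(\epsilon^3).
\]
The mean of $Q$ is $O(\epsilon^3)$, its variance is $\mA_{12}^2\epsilon^4+O(\epsilon^5)$, and the last term in \eqref{eq:varid} is $O(\epsilon^6)$. The ratio of the Hessian to the variance thus tends to $1/32$ as $\epsilon\to0$.
\end{IEEEproof}

In particular, $\partial_\mA^2h_X(\mR)>0$ for some input, and the noise covariance conjecture is false.

\subsection{Arbitrary dependence on the noise correlations}

Fix variances $d_1,\dots,d_n>0$, and let $\mathcal M=\{\mR\in\PD:\mR_{ii}=d_i\text{ for all }i\}$. The entries $\mR_{ij}$, $i<j$, identify $\mathcal M$ with a bounded open subset of $\R^\nu$, where $\nu=n(n-1)/2$. Fix also a compact set $\Omega\subset\mathcal M$ and an integer $k\ge0$, and write
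\[
\|f\|_\Omega=\max_{|\alpha|\le k}\ \max_\Omega|\partial^\alpha f|.
\]

\begin{thm}[Every shape occurs]\label{thm:shape}
For every $\varphi\in C^\infty(\R^\nu)$ and every $\eta>0$, there are a constellation $X$ and constants $s,s'>0$ and $c,c'\in\R$ such that
\begin{equation}
\|s\,h_X+c-\varphi\|_\Omega<\eta,\qquad\|s'N_X+c'-\varphi\|_\Omega<\eta.
\end{equation}
\end{thm}
\begin{IEEEproof}
Closures are taken in $C^\infty(\mathcal M)$ for the seminorm $\|\cdot\|_\Omega$. Let $\mathcal K$ be the closure of the set of functions $h_X+c$, where $X$ is an input and $c\in\R$. By Lemma \ref{lem:reg}, the pointwise limits in Appendix \ref{ap:approx} are also limits for $\|\cdot\|_\Omega$. Consequently:
\begin{itemize}
\item $\mathcal K$ contains $-D_q$ for every profile $q$, and hence all constants (Lemma \ref{lem:periodic});
\item $\mathcal K$ is convex (Lemma \ref{lem:mix});
\item $\mathcal K$ is unchanged if only constellations are allowed (Lemma \ref{lem:finite}).
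\end{itemize}
The closure $\mathcal C$ of $\bigcup_{s>0}s\mathcal K$ is thus a closed convex cone. We prove by induction on $\ell$ that $\mathcal C$ contains every function in $C^\infty(\R^\nu)$ that depends on at most $\ell$ coordinates. The case $\ell=0$ is that of the constants.

Let $\ell\ge1$. Fix distinct pairs $i_r<j_r$ and positive integers $b_r$, for $r=1,\dots,\ell$, and define
\[
\xi_r=b_re_{i_r}+e_{j_r},\qquad F_r(\mR)=\exp(-b_r\mR_{i_rj_r}).
\]
Choose $\beta>0$ with $\beta\sum_ie^{d_i/2}\le\frac12$. For all small $\gamma\in\R^\ell$,
\[
q(x)=1-\beta\sum_{i=1}^ne^{d_i/2}\cos x_i+\sum_{r=1}^\ell\gamma_r\,e^{(b_r^2d_{i_r}+d_{j_r})/2}\cos(\xi_r^\T x)
\]
is a profile. Put $\sigma(y)=\beta\sum_i\cos y_i$, so that $|\sigma|\le\frac12$. For $\mR\in\mathcal M$ we have
\[
q_\mR(y)=1-\sigma(y)+\sum_r\gamma_rF_r(\mR)\cos(\xi_r^\T y).
\]
It follows that $D_q=\Psi(\gamma_1F_1,\dots,\gamma_\ell F_\ell)$ on $\mathcal M$, where
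\[
\Psi(w)=\Big\langle\chi\Big(1-\sigma(y)+\sum_rw_r\cos(\xi_r^\T y)\Big)\Big\rangle,\qquad\chi(u)=u\log u.
\]
The function $\Psi$ is smooth near $0$. The $F_r$ are bounded on $\mathcal M$, so only its values near $0$ matter, and after a cutoff we may regard $\Psi$ as smooth on $\R^\ell$.

We claim that the mixed derivative
\begin{equation}\label{eq:kappa}
\kappa=\partial_1\cdots\partial_\ell\Psi(0)=\Big\langle\chi^{(\ell)}(1-\sigma)\prod_r\cos(\xi_r^\T y)\Big\rangle
\end{equation}
is not zero. For $\ell\ge2$ we have $\chi^{(\ell)}(1-\sigma)=(-1)^\ell(\ell-2)!\,(1-\sigma)^{1-\ell}$. For $\ell=1$ we have $\chi'(1-\sigma)=1+\log(1-\sigma)$, and the term $1$ does not contribute to \eqref{eq:kappa}. In both cases
\[
\kappa=(-1)^\ell\sum_{t\ge0}\kappa_t\Big\langle\sigma^t\prod_r\cos(\xi_r^\T y)\Big\rangle,
\]
with $\kappa_0\ge0$ and $\kappa_t>0$ for all $t\ge1$. Each average is nonnegative, because all its factors have nonnegative Fourier coefficients. If $t$ is the sum of the entries of $\xi_1+\dots+\xi_\ell$, that frequency occurs both in $\sigma^t$ and in the product of cosines, and the average is positive. This proves the claim.

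For $T\subseteq\{1,\dots,\ell\}$, let $w_T$ be obtained from $w$ by setting the entries outside $T$ to zero. The fundamental theorem of calculus gives
\begin{equation}\label{eq:diff}
\sum_T(-1)^{\ell-|T|}\Psi(w_T)=w_1\cdots w_\ell\int_{[0,1]^\ell}(\partial_1\cdots\partial_\ell\Psi)(u_1w_1,\dots,u_\ell w_\ell)\dd u.
\end{equation}
Substitute $w_r=\gamma_rF_r(\mR)$. The term with $|T|=\ell$ is $D_q$. Every other term depends on fewer than $\ell$ coordinates of $\mR$, so it belongs to $\mathcal C$ with either sign. Hence the negative of \eqref{eq:diff} belongs to $\mathcal C$. Divide it by $|\gamma_1\cdots\gamma_\ell|$ and let $\gamma\to0$, once with $\gamma_1\cdots\gamma_\ell>0$ and once with $\gamma_1\cdots\gamma_\ell<0$. The integral tends to $\kappa\ne0$ in $\|\cdot\|_\Omega$, and we conclude that
\[
\pm F_1\cdots F_\ell\in\mathcal C.
\]

The positive integers $b_r$ were arbitrary, and monomials with a zero exponent are covered by the induction hypothesis. Thus $\mathcal C$ contains every polynomial in the variables $\exp(-\mR_{i_rj_r})$, $r=1,\dots,\ell$. These variables are smooth coordinates, and polynomials are dense in $C^k$ on compact boxes. This completes the induction.

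In particular $\varphi\in\mathcal C$, so $\|s_0g-\varphi\|_\Omega<\eta/4$ for some $s_0>0$ and $g\in\mathcal K$. For $0<\epsilon\le1/s_0$, convexity and $0\in\mathcal K$ give $\epsilon s_0g\in\mathcal K$. There are then a constellation $X$ and a constant $c_0$ such that $u=(h_X-c_0)/\epsilon$ satisfies $\|u-\varphi\|_\Omega<\eta/2$. This is the claim for $h_X$. Finally, $N_X$ is a positive multiple of $e^{2\epsilon u/n}$, and
\[
\Big\|\frac n{2\epsilon}\big(e^{2\epsilon u/n}-1\big)-u\Big\|_\Omega=O(\epsilon),
\]
because $\|u\|_\Omega$ is bounded independently of $\epsilon$. Taking $\epsilon$ small gives the claim for $N_X$.
\end{IEEEproof}

\subsection{The exact range of concavity}

\begin{thm}[Exact range of Costa's inequality in the noise covariance]\label{thm:range}
Let $\mR_0,\mR_1\in\PD$ and fix $t\in(0,1)$. The following are equivalent:
\begin{enumerate}
\item $\mR_1-\mR_0$ is semidefinite;
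\item $N_X$ is concave on the segment from $\mR_0$ to $\mR_1$ for every input $X$;
\item $h_X(\mR_t)\ge\min\{h_X(\mR_0),h_X(\mR_1)\}$ for every constellation $X$.
\end{enumerate}
Moreover, at each $\mR\in\PD$, the maximum over all inputs of the number of positive eigenvalues of the Hessian of $N_X$ is exactly $n(n-1)/2$. The same holds for $h_X$.
\end{thm}
\begin{IEEEproof}
Lemma \ref{lem:ordered} shows that 1) implies 2), and 2) clearly implies 3). If 1) fails, Lemma \ref{lem:zero} and \eqref{eq:congr} allow us to assume that $\mR_0$ and $\mR_1$ have the same diagonal. Apply Theorem \ref{thm:shape} with $\Omega$ equal to the segment and
\[
\varphi(\mR)=\sum_{i<j}(\mR_{ij}-[\mR_t]_{ij})^2.
\]
This function vanishes at $\mR_t$ and is positive at both endpoints. For small $\eta$, the resulting constellation violates 3).

The space of symmetric matrices has dimension $n(n+1)/2$, so Theorem \ref{thm:super} leaves room for at most $n(n-1)/2$ positive eigenvalues. To attain this number, apply Theorem \ref{thm:shape} with $\Omega=\{\mR\}$, $k=2$, and $\varphi$ equal to the sum of the squared off-diagonal entries. For small $\eta$, both Hessians are positive definite on the matrices with zero diagonal.
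\end{IEEEproof}

\begin{rem}
Two diagonal covariances need not be ordered. The analogue of \cite[Theorem 7]{pp} for the noise variances of parallel channels is therefore also false, when dependent input components are allowed.
\end{rem}

\begin{rem}
The dimension in Theorem \ref{thm:shape} is optimal. By Theorem \ref{thm:super}, an affine family of covariances of dimension greater than $n(n-1)/2$ has, at each point, a direction in which the second derivative of $h_X$ is negative. Thus $h_X$ has no local minimum in that family. On a ball, no function $s\,h_X+c$ with $s>0$ can then be uniformly close to the squared distance from the center.
\end{rem}

\subsection{Summary of the concavity results}

Table \ref{tab} collects the results. One constant remains undetermined. Consider the exponents $\theta\in[0,1]$ for which $N(Y)^\theta N(Z)^{1-\theta}$ is concave in $\mR$ for every input. They form a closed interval $[0,\theta_n]$, since $N(Z)$ is concave and weighted geometric means preserve concavity. Theorems \ref{thm:epi} and \ref{thm:range} show that
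\[
8/9\le\theta_n<1,\qquad n\ge2.
\]
We do not know the exact value of $\theta_n$, and we do not claim that $8/9$ is optimal.

\begin{table}[ht]
\caption{Properties that hold for all inputs ($n\ge2$)}\label{tab}
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Property}&\textbf{Range of validity}&\textbf{Reference}\\
\hline\hline
$\exp(2I_S/r)$ concave from $\mK_0$ to $\mK_1$&exactly $r\ge\iota(\mK_1-\mK_0)$&Theorem \ref{thm:snr}\\
$N(Y)$ concave in the squared singular values&exactly when $\mU$ diagonalizes $\mH^\T\mR^{-1}\mH$&Corollary \ref{cor:param}\\
$N(Y)$ or $h(Y)$ concave from $\mR_0$ to $\mR_1$&exactly when $\mR_1-\mR_0$ is semidefinite&Theorem \ref{thm:range}\\
Hessian in $\mR$ has at least $k$ negative eigenvalues&exactly $k\le n$&Theorems \ref{thm:super}, \ref{thm:range}\\
$N(Y)^{8/9}N(Z)^{1/9}$ concave in $\mR$&all of $\PD$&Theorem \ref{thm:epi}\\
\hline
\end{tabular}
\end{table}

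\section{Extensions to the complex field}\label{sec:complex}

A proper complex Gaussian noise with Hermitian covariance $\mR_c$ is a real Gaussian noise in $\R^{2n}$ with covariance
\[
\frac12\begin{bmatrix}\mathrm{Re}\,\mR_c&-\mathrm{Im}\,\mR_c\\ \mathrm{Im}\,\mR_c&\mathrm{Re}\,\mR_c\end{bmatrix}.
\]
This correspondence is linear, and a Hermitian matrix is semidefinite if and only if its image is. Theorem \ref{thm:epi} and the equivalence in Theorem \ref{thm:range} therefore hold for proper complex noise and arbitrary complex inputs, with the entropy power taken in $\R^{2n}$.

\appendix

\subsection{Regularity of the output entropy}

Let $g_\mR$ be the $\mathcal N(0,\mR)$ density, so that $p(y)=\E\{g_\mR(y-X)\}$ is smooth in $(\mR,y)$. For a multi-index $\alpha$, put $\pi_\alpha=\partial_y^\alpha p/p$.

\begin{lemap}\label{lem:reg}
Let $P$ be a polynomial in finitely many of the $\pi_\alpha$.
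\begin{enumerate}
\item The integral $\int p|P|\dd y$ is bounded uniformly in $X$ and locally uniformly in $\mR$. The integral $\int pP\dd y$ can be differentiated in $\mR$ under the integral sign, and $\int\partial_{y_i}(pP)\dd y=0$.
\item The function $h_X$ is smooth on $\PD$. If a sequence $h_{X_j}-c_j$ converges pointwise on $\PD$, it converges locally uniformly together with all its derivatives.
\end{enumerate}
\end{lemap}
\begin{IEEEproof}
We have $\pi_\alpha(Y)=\E\{(\partial^\alpha g_\mR/g_\mR)(Z)|Y\}$, where $\partial^\alpha g_\mR/g_\mR$ is a polynomial with coefficients continuous in $\mR$. The inequalities of Jensen and H\"older then bound $\int p|P|\dd y$ in terms of moments of $Z$ alone.

By the heat equation $\partial_\mA p=\frac12\Tr(\mA\nabla^2p)$, every derivative of $pP$ in $\mR$ or in $y$ is again $p$ times a polynomial in the $\pi_\alpha$. Thus $pP$ and $\partial_{y_i}(pP)$ are both integrable, so the latter has integral zero. By Fubini's theorem, the increment of $\int pP\dd y$ along a segment with direction $\mA$ is the integral of $\int\partial_\mA(pP)\dd y$ along that segment. All integrals of this type are therefore locally Lipschitz in $\mR$. In particular $\int\partial_\mA(pP)\dd y$ is continuous, so it is the derivative of $\int pP\dd y$. This proves 1).

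The first derivatives of $h_X$ in \eqref{eq:noise} are integrals of this type. Hence every derivative of $h_X$ of positive order exists and is locally bounded, uniformly in $X$. Part 2) now follows from the Arzel\`a--Ascoli theorem.
\end{IEEEproof}

\subsection{Limits of output entropies}\label{ap:approx}

In the next three lemmas, the inputs do not depend on $\mR$ and the limits hold for each $\mR\in\PD$.

\begin{lemap}[Periodic signaling]\label{lem:periodic}
Let $q$ be a profile and let $X_L$ have density $q\,g_{L\mI}/c_L$, where $c_L$ is the normalizing constant. As $L\to\infty$,
\[
h_{X_L}(\mR)-\tfrac n2\log(2\pi eL)\longrightarrow-D_q(\mR).
\]
Moreover, for every polynomial $P$, the expectation of $P((\pi_\alpha(Y))_\alpha)$ tends to $\langle q_\mR\,P((\partial^\alpha q_\mR/q_\mR)_\alpha)\rangle$.
\end{lemap}
\begin{IEEEproof}
Completing the square shows that the output density is
\begin{equation}\label{eq:pL}
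p_L(y)=c_L^{-1}g_{L\mI+\mR}(y)\,q_{\mM_L}(\mB_Ly),
\end{equation}
where $\mB_L=L(L\mI+\mR)^{-1}\to\mI$ and $\mM_L=(L^{-1}\mI+\mR^{-1})^{-1}\to\mR$. The functions $q_{\mM_L}$ are bounded below by $\min q>0$ and converge uniformly to $q_\mR$, with all derivatives.

Let $W\sim\mathcal N(0,\mI)$ and $\mC_L=L(L\mI+\mR)^{-1/2}$. For a polynomial $w$ and a continuous periodic function $F$,
\begin{equation}\label{eq:avg}
\E\{w(W)F(\mC_LW)\}\longrightarrow\E\{w(W)\}\langle F\rangle.
\end{equation}
For a single Fourier mode this is the Riemann--Lebesgue lemma, because $\|\mC_L\xi\|\to\infty$ when $\xi\ne0$. The general case follows by uniform approximation. The same argument gives $c_L\to1$.

Substituting $y=(L\mI+\mR)^{1/2}W$ in the entropy integral,
\[
h_{X_L}(\mR)=\tfrac12\log\det\big(2\pi(L\mI+\mR)\big)+\log c_L
+c_L^{-1}\E\Big\{q_{\mM_L}(\mC_LW)\Big(\tfrac12\|W\|^2-\log q_{\mM_L}(\mC_LW)\Big)\Big\}.
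\]
By \eqref{eq:avg}, the last term tends to $n/2-D_q(\mR)$, which proves the first claim. For the second, apply Leibniz's rule to \eqref{eq:pL} and make the same substitution. A term of $\partial^\alpha p_L/p_L$ in which a derivative falls on the Gaussian factor is bounded by $L^{-1/2}$ times a fixed polynomial in $\|W\|$. These terms do not affect the limit, and \eqref{eq:avg} applies to the rest.
\end{IEEEproof}

\begin{lemap}[Separated mixtures]\label{lem:mix}
Let $X^{(0)}$ and $X^{(1)}$ be inputs and let $T$ be an independent Bernoulli variable with mean $t$ and entropy $H(T)$. Then $X_L=X^{(T)}+LTe_1$ satisfies
\[
h_{X_L}(\mR)-H(T)\longrightarrow(1-t)h_{X^{(0)}}(\mR)+t\,h_{X^{(1)}}(\mR)\qquad\text{as }L\to\infty.
\]
\end{lemap}
\begin{IEEEproof}
The right-hand side is $h(Y|T)$, and $h(Y)=h(Y|T)+H(T)-H(T|Y)$. Comparing the first entry of $Y$ with $L/2$ recovers $T$ with vanishing error probability. Fano's inequality then gives $H(T|Y)\to0$.
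\end{IEEEproof}

\begin{lemap}[Finite constellations]\label{lem:finite}
For every input $X$ there are constellations $X_j$ with $h_{X_j}(\mR)\to h_X(\mR)$.
\end{lemap}
\begin{IEEEproof}
Take the empirical distributions of a typical independent sample from $X$, and separate coincident points by displacements that tend to zero. The resulting constellations converge to $X$ in law and have bounded second moments. Their output densities $p_j$ are uniformly bounded and converge pointwise to $p$, so the entropy integrals converge on every ball. For the tails, put $\delta=1/(n+2)$. Then $|p_j\log p_j|\le Cp_j^{1-\delta}$, and H\"older's inequality gives
\[
\int_{\|y\|>r}p_j^{1-\delta}\dd y\le\Big(\int\|y\|^2p_j\dd y\Big)^{1-\delta}\Big(\int_{\|y\|>r}\|y\|^{-2(n+1)}\dd y\Big)^{\delta}.
\]
The right-hand side tends to zero as $r\to\infty$, uniformly in $j$.
\end{IEEEproof}

\end{document}
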